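\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\lFin}{l.Findim}
\DeclareMathOperator{\rFin}{r.Findim}
\DeclareMathOperator{\lfin}{l.findim}
\DeclareMathOperator{\rfin}{r.findim}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\T}{\mathfrak T}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Finitistic dimensions of the full transformation monoid]{The finitistic dimensions of the full transformation monoid over an arbitrary ring}
\author{Claude}
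\date{Autonomous unpublished manuscript}
\keywords{full transformation monoid, finitistic dimension, global dimension, modular representation theory}
\subjclass[2020]{20M30, 16E10, 20M25, 20J06}

\begin{document}

\begin{abstract}
Steinberg proved that the algebra of the full transformation monoid $\T_n$ over a field of characteristic $0$ has global dimension $n-1$. In characteristic $p\leq n$ the global dimension is infinite, and its place is taken by the left and right finitistic dimensions. We compute both over every field. The right finitistic dimension is always $n-1$. The left finitistic dimension is $n-2$ if $0<p\leq n$ and is $n-1$ otherwise. The big and little dimensions agree. We then obtain exact formulas for the big finitistic dimensions and the global dimension of $R\T_n$ for every ring $R$.
\end{abstract}

\maketitle

\section{Introduction}

The algebra of the symmetric group $\Sy_n$ over a field is semisimple unless the characteristic is a prime $p\leq n$, in which case its global dimension is infinite. One consequence of semisimplicity does survive in all characteristics: a module of finite projective dimension is projective. In the language of Bass~\cite{Bass}, the \emph{finitistic dimension}, that is, the supremum of the finite projective dimensions, is zero. For rings of finite global dimension this invariant is just the global dimension.

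The homological behavior of the monoid $\T_n$ of all maps from $\{1,\ldots,n\}$ to itself is much richer. Its complex representations were studied by Hewitt and Zuckerman~\cite{HZ}, by Putcha~\cite{Putcha1,Putcha2} and, for $n=4$, by Ringel~\cite{Ringel}. Building on Putcha's description of the simple modules, Steinberg~\cite{Steinberg} proved that $\gldim \Bbbk\T_n=n-1$ for every field $\Bbbk$ of characteristic $0$. Stein~\cite{Stein} later found the same value for the complex algebra of the monoid of partial maps. The closely related representations of the category of finite sets were investigated by Wiltshire-Gordon~\cite{WG}, by Powell~\cite{Powell}, who constructed projective generators over any commutative ring, and by Li~\cite{Li}, who described the simple objects over any field.

Less is known about homological dimensions when $n!$ is not invertible. Martinian and Steinberg~\cite{MaSt} bound the global dimension of the algebra of a finite regular monoid over a commutative ring, extending work of Nico~\cite{Nico}. Stratification arguments of the kind used in~\cite{Nico,AHLU} also bound the finitistic dimensions of $\Bbbk\T_n$, but only by about $2n$. As far as we know, the exact values have not been determined.

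In this paper we remove all hypotheses on the coefficients from Steinberg's theorem. Our main result, Theorem~\ref{t:main}, states that for any field $\Bbbk$ of characteristic $p\geq 0$ and any $n\geq 1$,
\[
\rFin \Bbbk\T_n=n-1,\qquad
\lFin \Bbbk\T_n=\begin{cases} n-2, & \text{if } 0<p\leq n\\ n-1, & \text{else,}\end{cases}
\]
and that these suprema are attained by finite dimensional modules. So Steinberg's value persists in every characteristic for right modules, whereas for left modules it drops by exactly one in the modular case. From this we deduce in Theorem~\ref{t:rings} that, for every non-zero ring $R$,
\begin{align*}
\rFin R\T_n&=\rFin R+n-1,\\
\lFin R\T_n&=\max\{\lFin R+n-2,\ f_n(R)+n-1\}.
\end{align*}
Here $f_n(R)$ is the supremum of the finite projective dimensions of the non-zero left $R$-modules on which $n!$ acts bijectively, and is $-\infty$ if there are no such modules of finite projective dimension. Moreover, $\gldim R\T_n=\gldim R+n-1$ if $n!$ is a unit of $R$, and the global dimension is infinite otherwise.

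The proof makes no use of the simple modules. As in~\cite{Nico,MS}, we start from the filtration of the monoid by its ideals. The special role of the sign representation, discovered by Putcha and exploited by Steinberg, turns out to have a characteristic-free form: $\Sy_r$ acts by the sign on all higher $\Tor$-groups of the right Sch\"utzenberger representation of rank $r$. This reduces the problem to the vanishing of certain cohomology groups of symmetric groups. For right modules the vanishing follows by factoring a norm map through a projective module. For left modules we use, in addition, a fixed point argument for a cyclic group of order $p$, in the spirit of Smith theory.

Section~\ref{s:prelim} collects the background. Section~\ref{s:field} first gives the lower bounds, by means of two explicit projective resolutions, and then proves the vanishing results that lead to the main theorem. Section~\ref{s:rings} treats arbitrary rings. Our references for homological algebra and group cohomology are~\cite{Weibel,Brown}. Rings are associative and unital. Maps are composed from right to left, as in~\cite{Steinberg}, so that the natural module $\Bbbk^n$ is a left module.

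\section{Modules over the full transformation monoid}\label{s:prelim}

Fix $n\geq 1$ and write $[r]=\{1,\ldots,r\}$.

\subsection{Sch\"utzenberger representations}\label{ss:schutz}
Let $\Bbbk$ be a field or $\ZZ$ and put $A=\Bbbk\T_n$. For $1\leq r\leq n$, let $P_r$ be the left $A$-module with basis the maps $[r]\to[n]$. We also write such a map as a word $(x_1,\ldots,x_r)$, and so identify $P_r$ with $(\Bbbk^n)^{\otimes r}$. For a set $Y$ with $1\leq |Y|\leq n$, let $Q_Y$ be the right $A$-module with basis the maps $[n]\to Y$, and put $Q_r=Q_{[r]}$. If $e\in\T_n$ is an idempotent of rank $r$, then $P_r\cong Ae$ and $Q_r\cong eA$. Thus all these modules are projective.

Let $\Delta_r$ be the quotient of $P_r$ by the span $J_r$ of the non-injective maps, and let $\Sigma_r$ be the quotient of $Q_r$ by the span of the non-surjective maps. These are the left and right \emph{Sch\"utzenberger representations} of rank $r$. The group $\Sy_r$ acts by module automorphisms on the right of $P_r,\Delta_r$ and on the left of $Q_r,\Sigma_r$. Both $\Delta_r$ and $\Sigma_r$ are free over $\Bbbk\Sy_r$. If $I_r$ is the ideal of $A$ spanned by the maps of rank at most $r$, then composition gives an isomorphism of $A$-bimodules
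\begin{equation}\label{eq:layers}
\Delta_r\otimes_{\Bbbk\Sy_r}\Sigma_r\cong I_r/I_{r-1}.
\end{equation}

In the same way, rank filters the $A$-$\Bbbk\Sy_r$-bimodule $J_r$. The layer of rank $s$, for $1\leq s<r$, is
\begin{equation}\label{eq:partitions}
\bigoplus_{\pi}\Delta_\pi,
\end{equation}
where $\pi$ runs over the set partitions of $[r]$ with $s$ blocks and $\Delta_\pi$ is spanned by the maps whose non-empty fibers are the blocks of $\pi$. As an $A$-module, $\Delta_\pi\cong\Delta_s$. The group $\Sy_r$ permutes the summands, and a permutation preserving every block of $\pi$ acts trivially on $\Delta_\pi$.

\subsection{Homological aspects}
The \emph{big left finitistic dimension} $\lFin R$ of a ring $R$ is the supremum of $\pd M$ over all left $R$-modules $M$ with $\pd M<\infty$. Restricting to finitely generated modules gives the \emph{little} dimension $\lfin R$. The right-hand versions are denoted $\rFin R$ and $\rfin R$. Flat modules over a finite dimensional algebra are projective~\cite{Bass}, and so over such an algebra $\Tor$ detects the projective dimension of every module.

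Complexes are graded homologically and vanish in negative degrees. Let $\Bbbk$ be a field and $G$ a finite group. We pass between left and right $\Bbbk G$-modules by inversion. If $C$ is a complex of $\Bbbk G$-modules with bounded homology, then $\HH^*(G,C)$ denotes its hypercohomology. This is invariant under quasi-isomorphisms, has long exact sequences, satisfies Shapiro's lemma and commutes with tensoring $C$ by a vector space with trivial action. There is a spectral sequence
\begin{equation}\label{eq:ss}
H^a(G,H_j(C))\Longrightarrow \HH^{a-j}(G,C).
\end{equation}
In particular, if $H_j(C)=0$ for all $j>d$, then $\HH^{-t}(G,C)=0$ for all $t>d$. There are also natural maps
\begin{equation}\label{eq:norm}
H_t(C_G)\longrightarrow H_t(C^G)\longrightarrow \HH^{-t}(G,C),
\end{equation}
the first induced by the norm $\sum_{g\in G}g$ from coinvariants to invariants. Both are isomorphisms if $C$ is a projective module, and hence if $C$ is any bounded complex of projective modules.

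\begin{lemma}\label{l:tensor}
Let $Y$ and $X$ be complexes of right and left $\Bbbk G$-modules, respectively, with bounded homology. Suppose that one of them is a bounded complex of projective modules. If $\HH^{i-t}(G,Y\otimes H_i(X))=0$ for all $i\geq 0$, then $H_t(Y\otimes_{\Bbbk G}X)=0$.
\end{lemma}
\begin{proof}
Replacing the other complex by a quasi-isomorphic bounded truncation changes none of the groups in the statement. Then $Y\otimes X$, with the diagonal action, is a bounded complex of projective modules. Hence $H_t(Y\otimes_{\Bbbk G}X)\cong\HH^{-t}(G,Y\otimes X)$ by~\eqref{eq:norm}. The canonical truncations of $X$ form a finite filtration whose quotients are quasi-isomorphic to $H_i(X)$ placed in degree $i$. The long exact sequences now give the result.
\end{proof}

\section{The finitistic dimensions of $\Bbbk\T_n$}\label{s:field}

\subsection{Two projective resolutions}
In this subsection $\Bbbk$ is a field or $\ZZ$. We need two families of projective modules, neither of which is new. The first is the contravariant counterpart of the projective functors of~\cite{Powell}. The second is the usual Dold--Kan normalization (cf.~\cite{Li}).

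If $D\subsetneq Y$ and $|Y|\leq n$, let $E(Y,D)$ be the quotient of $Q_Y$ by the span of the maps whose image does not contain $D$. Put $E_r=E([r],[r-1])$. For $1\leq r\leq n$, let $W_r$ be the quotient of $P_r$ by the span of the words with two equal adjacent letters.

\begin{lemma}\label{l:proj}
The modules $E(Y,D)$ and $W_r$ are projective.
\end{lemma}
\begin{proof}
Choose $b\in Y\setminus D$. For $a\in D$, let $\varepsilon_a\colon Y\to Y$ send $a$ to $b$ and fix all other points. The $\varepsilon_a$ induce commuting idempotent endomorphisms of $Q_Y$, and $\varepsilon_aQ_Y$ is spanned by the maps that miss $a$. Hence $E(Y,D)$ is isomorphic to the direct summand $\prod_{a\in D}(1-\varepsilon_a)Q_Y$.

Next consider the endomorphism
\[(x_1,\ldots,x_r)\longmapsto x_1\otimes(x_2-x_1)\otimes\cdots\otimes(x_r-x_{r-1})\]
of $P_r$, where letters stand for basis vectors of $\Bbbk^n$. It annihilates the words with two equal adjacent letters. Every term in its expansion, other than $(x_1,\ldots,x_r)$, is such a word. So it induces a splitting of $P_r\to W_r$.
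\end{proof}

We have $E_1=\Sigma_1=Q_1$, the trivial right module. For $r\geq 2$, the module $E_r$ has as a basis the maps with image $[r-1]$ or $[r]$. This gives an exact sequence $0\to\Sigma_{r-1}\to E_r\to\Sigma_r\to 0$. Splicing these, we obtain a projective resolution
\begin{equation}\label{eq:res.right}
0\longrightarrow E_1\longrightarrow E_2\longrightarrow\cdots\longrightarrow E_r\longrightarrow\Sigma_r\longrightarrow 0
\end{equation}
and, for every left module $M$, isomorphisms
\begin{equation}\label{eq:shift}
\Tor_i^A(\Sigma_r,M)\cong\Tor^A_{i+n-r}(\Sigma_n,M)\qquad (i\geq 1).
\end{equation}

For $2\leq r\leq n$, let $C_r$ be the quotient of $W_r$ by the span of the words with $x_1=x_r$. So $W_r$ and $C_r$ have as bases the proper $n$-colorings of a path and of a cycle, and $C_2=W_2=\Delta_2$. For $r\geq 3$, the assignment $(x_1,\ldots,x_{r-1})\mapsto(x_1,\ldots,x_{r-1},x_1)$ gives an exact sequence $0\to C_{r-1}\to W_r\to C_r\to 0$, which is the deletion--contraction rule. For $n\geq 2$ there results a projective resolution
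\begin{equation}\label{eq:res.left}
0\longrightarrow W_2\longrightarrow W_3\longrightarrow\cdots\longrightarrow W_n\longrightarrow C_n\longrightarrow 0.
\end{equation}
Neither resolution can be shortened, whatever the coefficients.

\begin{proposition}\label{p:lower}
Form $\Sigma_n$ and $C_n$ over $\ZZ$, and let $R$ be a ring.
\begin{enumerate}[(i)]
\item If $V\neq 0$ is a right $R$-module, then $\pd_{R\T_n}(\Sigma_n\otimes V)=\pd_RV+n-1$.
\item If $V\neq 0$ is a left $R$-module and $n\geq 2$, then $\pd_{R\T_n}(C_n\otimes V)=\pd_RV+n-2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $A=\ZZ\T_n$. The group $\Hom_A(Q_r,Q_1)$ is generated by the map sending every basis element to $1$. Hence $\Hom_A(E_r,Q_1)$ is $\ZZ$ for $r=1$ and is $0$ for $r\geq 2$. The elements of $\Hom_A(P_r,P_1)$ are the maps $(x_1,\ldots,x_r)\mapsto\sum a_jx_j$ with $a_j\in\ZZ$. Such a map kills all words with $x_i=x_{i+1}$ if and only if $a_i+a_{i+1}=0$ and $a_j=0$ for $j\neq i,i+1$. Hence $\Hom_A(W_r,P_1)$ is $\ZZ$ for $r=2$ and is $0$ for $r\geq 3$.

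Let $(L,L',d)$ be $(\Sigma_n,Q_1,n-1)$ or $(C_n,P_1,n-2)$, and let $F\to L$ be the resolution~\eqref{eq:res.right} or~\eqref{eq:res.left}. It has length $d$, and $\Hom_A(F,L')$ is a single copy of $\ZZ$ in degree $d$. Let $F'\to V$ be a projective resolution over $R$. As $L$ is free over $\ZZ$, the complex $F\otimes F'$ is a projective resolution of $L\otimes V$ over $R\T_n$. Thus $\pd(L\otimes V)\leq d+\pd V$. For any $R$-module $V'$, we have
\[\Hom_{R\T_n}(F\otimes F',L'\otimes V')\cong\Hom_A(F,L')\otimes\Hom_R(F',V'),\]
because the terms of $F$ are finitely generated projective and $L'$ is free of finite rank over $\ZZ$. Therefore $\Ext^{d+j}_{R\T_n}(L\otimes V,L'\otimes V')\cong\Ext_R^j(V,V')$, which yields the reverse inequality.
\end{proof}

We record two further properties of the Sch\"utzenberger representations.

\begin{lemma}\label{l:delta}
One has $\pd\Delta_r\leq\max\{0,r-2\}$.
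\end{lemma}
\begin{proof}
The modules $\Delta_1=P_1$ and $\Delta_2=W_2$ are projective. If $r\geq 3$, then $\pd J_r\leq r-3$ by~\eqref{eq:partitions} and induction. Since $\Delta_r=P_r/J_r$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:sign}
For every left $A$-module $M$ and every $i\geq 1$, the group $\Sy_r$ acts on $\Tor_i^A(\Sigma_r,M)$ via the sign character.
\end{lemma}
\begin{proof}
We may assume that $r\geq 2$. Let $v_1,\ldots,v_r$ be the standard basis of $\Bbbk^r$ and identify $g\in\T_r$ with $v_{g(1)}\otimes\cdots\otimes v_{g(r)}$. Put
\[z=(v_1-v_2)\otimes(v_2-v_1)\otimes(v_3-v_1)\otimes\cdots\otimes(v_r-v_1)\in\Bbbk\T_r.\]
If $f\colon[n]\to[r]$ misses $j$, then $gf$ does not depend on $g(j)$, and so the terms of $zf$ cancel in pairs. Thus left multiplication by $z$ induces a homomorphism $\Sigma_r\to Q_r$. The only permutations occurring in $z$ are the identity and $\tau=(1\ 2)$, each with coefficient $1$. Hence the composite $\Sigma_r\to Q_r\to\Sigma_r$ is $1+\tau$. As $Q_r$ is projective, $1+\tau$ annihilates $\Tor_i^A(\Sigma_r,M)$. By conjugation, every transposition acts as $-1$.
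\end{proof}

\subsection{A computation of the finitistic dimensions}
For the rest of this section, $\Bbbk$ is a field of characteristic $p\geq 0$ and $A=\Bbbk\T_n$. Let $N$ be a right $A$-module and $M$ a left $A$-module, not necessarily finite dimensional. Choose projective resolutions $F'\to N$ and $F\to M$, of finite length whenever possible, and put
\[Y_r=F'\otimes_A\Delta_r,\qquad X_r=\Sigma_r\otimes_AF.\]
These are complexes of projective $\Bbbk\Sy_r$-modules. By Lemma~\ref{l:delta} and~\eqref{eq:res.right},
\begin{equation}\label{eq:ranges}
H_j(Y_r)=0\ \text{ for } j>\max\{0,r-2\},\qquad H_i(X_r)=0\ \text{ for } i>r-1.
\end{equation}
The complex $F'\otimes_AF$, which computes $\Tor^A(N,M)$, is filtered by the subcomplexes $F'\otimes_AI_r\otimes_AF$. By~\eqref{eq:layers}, the quotients are
\begin{equation}\label{eq:quotients}
Y_r\otimes_{\Bbbk\Sy_r}X_r\qquad(1\leq r\leq n).
\end{equation}
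Adding the two bounds in~\eqref{eq:ranges} loses a factor of two. To do better, we study the groups
\[\Theta_{r,t}(N)=\HH^{-t}(\Sy_r,Y_r\otimes\sgn).\]

\begin{proposition}\label{p:criterion}
Suppose that $N$ or $M$ has finite projective dimension, and let $t>\max\{0,n-2\}$. Assume that, for all $1\leq r\leq n$ and $i\geq 1$, either $\Tor_i^A(\Sigma_r,M)=0$ or $\Theta_{r,t-i}(N)=0$. Then $\Tor_t^A(N,M)=0$.
\end{proposition}
\begin{proof}
It suffices to show that each complex~\eqref{eq:quotients} has no homology in degree $t$. One of $Y_r,X_r$ is bounded, so by Lemma~\ref{l:tensor} we need only check that $\HH^{i-t}(\Sy_r,Y_r\otimes H_i(X_r))=0$ for all $i\geq 0$. For $i=0$ this follows from~\eqref{eq:ss} and~\eqref{eq:ranges}. For $i\geq 1$, Lemma~\ref{l:sign} identifies the group with $\Theta_{r,t-i}(N)\otimes\Tor_i^A(\Sigma_r,M)$, which is zero by hypothesis.
\end{proof}

In characteristic $0$, a key step of~\cite{Steinberg} is the projectivity of the exterior power $\Lambda^r(\Bbbk^n)\cong\Delta_r\otimes_{\Bbbk\Sy_r}\sgn$. In view of~\eqref{eq:norm}, our first vanishing result says that in any characteristic this module behaves as if it were projective when tested against right modules of finite projective dimension.

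\begin{proposition}\label{p:right}
If $\pd N<\infty$, then $\Theta_{r,t}(N)=0$ for all $t>0$.
\end{proposition}
\begin{proof}
Put $G=\Sy_r$, $Y=Y_r\otimes\sgn$ and $\widetilde Y=(F'\otimes_AP_r)\otimes\sgn$. Let $q\colon\widetilde Y\to Y$ be induced by the projection $P_r\to\Delta_r$. A non-injective map $[r]\to[n]$ is fixed by some transposition, and so is annihilated by right multiplication by $\sum_{g\in G}\sgn(g)g$. This multiplication therefore induces an $A$-linear map $\Delta_r\to P_r$, and hence a chain map $\beta\colon Y_G\to\widetilde Y^G$. By construction, $q\beta$ is the norm $Y_G\to Y^G$.

Since $Y$ is a bounded complex of projective modules, the composite $H_t(Y_G)\to\HH^{-t}(G,Y)$ in~\eqref{eq:norm} is an isomorphism. By naturality, it factors as
\[H_t(Y_G)\xrightarrow{\ \beta\ }H_t(\widetilde Y^G)\longrightarrow\HH^{-t}(G,\widetilde Y)\xrightarrow{\ q\ }\HH^{-t}(G,Y).\]
But $P_r$ is projective, so $\widetilde Y$ has homology only in degree $0$. Thus $\HH^{-t}(G,\widetilde Y)=0$ for $t>0$.
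\end{proof}

For arbitrary $N$ there is a weaker bound.

\begin{proposition}\label{p:depth}
If $p>0$, then $\Theta_{r,t}(N)=0$ for every right module $N$ and all $t>\max\{0,r-p\}$.
\end{proposition}
\begin{proof}
For $p=2$ this is immediate from~\eqref{eq:ss} and~\eqref{eq:ranges}, so let $p$ be odd. We claim that
\begin{equation}\label{eq:claim}
\HH^{-u}(\Sy_r,(F'\otimes_AJ_r)\otimes\sgn)=0\qquad\text{for } u\geq r-p.
\end{equation}
By~\eqref{eq:partitions} and Shapiro's lemma, it is enough to prove the same vanishing for $\HH^{-u}(H,(F'\otimes_A\Delta_\pi)\otimes\sgn)$, where $\pi$ is a partition of $[r]$ into $s<r$ blocks and $H$ is its stabilizer. The terms of~\eqref{eq:ss} contributing to this group are
\[H^a(H,V_j),\qquad V_j=\Tor_j^A(N,\Delta_\pi)\otimes\sgn,\qquad j-a=u.\]
Let $K$ be the normal subgroup of $H$ preserving every block. It acts trivially on $\Delta_\pi$ and contains a transposition. Since $p$ is odd, $V_j^K=0$.

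If every block has fewer than $p$ elements, then $p\nmid|K|$, and so $H^a(H,V_j)\cong H^a(H/K,V_j^K)=0$ for all $a$ and $j$. Otherwise $s\leq r-p+1$. A non-zero term then has $a\geq 1$, because $V_j^K=0$, and has $j\leq s-1$, by Lemma~\ref{l:delta}. Hence $u\leq s-2<r-p$. This proves~\eqref{eq:claim}.

As $F'\otimes_AP_r$ has homology only in degree $0$, the long exact sequence coming from $0\to J_r\to P_r\to\Delta_r\to 0$ embeds $\Theta_{r,t}(N)$, for $t>0$, in the group~\eqref{eq:claim} with $u=t-1$. The proposition follows.
\end{proof}

The loss in Proposition~\ref{p:depth} is made up for by a strong restriction on left modules of finite projective dimension. Note that the range of vanishing below is independent of $r$ and $n$.

\begin{proposition}\label{p:left}
Suppose that $0<p\leq n$ and $\pd M<\infty$. Then $\Tor_i^A(\Sigma_r,M)=0$ for all $1\leq r\leq n$ and $i\geq p-1$.
\end{proposition}
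\begin{proof}
Put $m=n-p+1$. By~\eqref{eq:shift}, it suffices to treat $r=n$, and this case is equivalent to
\begin{equation}\label{eq:goal}
\Tor_i^A(\Sigma_{m+1},M)=0\qquad\text{for all } i\geq 1.
\end{equation}

Fix a set $D$, possibly empty, with $m-1$ elements. Let $B$ be a set disjoint from $D$ with $1\leq|B|\leq p$. Define $U_B$ to be the quotient of $E(D\cup B,D)$ by the submodule $S$ spanned by the maps with image exactly $D$. So $U_B$ has as a basis the maps $[n]\to D\cup B$ whose image contains $D$ and meets $B$. A map $B\to B'$, extended by the identity on $D$, induces a homomorphism $E(D\cup B,D)\to E(D\cup B',D)$ that is the identity on $S$. Thus $U_B$ is a functor of $B$. Its value on a one-point set $\{*\}$ is a module $U\cong\Sigma_m$. The map $B\to\{*\}$ and the elements $b\in B$ give homomorphisms
\[c\colon U_B\to U,\qquad s_b\colon U\to U_B,\qquad cs_b=1.\]
We use the same letters for the maps they induce on $\Tor$. The kernel of $c$ is isomorphic to that of the split surjection $E(D\cup B,D)\to E(D\cup\{*\},D)$, and so it is projective by Lemma~\ref{l:proj}. Consequently
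\begin{equation}\label{eq:collapse}
c\colon\Tor_i^A(U_B,M)\longrightarrow\Tor_i^A(U,M)\ \text{ is bijective for } i\geq 1.
\end{equation}

Now take $|B|=p$ and let a cyclic group $G$ of order $p$ permute $B$ regularly. Then $G$ acts freely on the basis of $U_B$. Hence $Z=U_B\otimes_AF$ is a bounded complex of projective $\Bbbk G$-modules. We make the following observation.

\smallskip
$(*)$ \emph{If $d\geq 0$ and $H_i(Z)=0$ for all $i>d$, then $c$ annihilates $H_d(Z)^G$.}
\smallskip

Indeed, $H_d(Z)$ is a submodule of $Z_d/\partial Z_{d+1}$. The latter has finite projective dimension over $\Bbbk G$ and is therefore projective, so each of its fixed vectors is a norm. The chain map $c$ induces a map from $Z_d/\partial Z_{d+1}$ to the corresponding cokernel of $U\otimes_AF$. This map satisfies $cg=c$ for $g\in G$, and it kills norms because $p=0$ in $\Bbbk$. This proves $(*)$.

Suppose that the highest non-zero homology of $Z$ occurs in degree $d\geq 1$. A non-zero $\Bbbk G$-module has a non-zero fixed vector, so $(*)$ contradicts~\eqref{eq:collapse}. Hence $Z$ has no homology in positive degrees. By~\eqref{eq:collapse}, the groups $\Tor_i^A(U,M)$ and $\Tor_i^A(U_{B'},M)$ then vanish for all $i\geq 1$ and all $B'$. Moreover, $(*)$ applies with $d=0$.

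Finally, let $B'=\{a,a'\}$ have two elements. Sorting the basis of $U_{B'}$ by image gives an exact sequence
\[0\longrightarrow U\oplus U\xrightarrow{(s_a,\,s_{a'})}U_{B'}\longrightarrow\Sigma_{m+1}\longrightarrow 0.\]
This proves~\eqref{eq:goal} for $i\geq 2$. It also identifies $\Tor_1^A(\Sigma_{m+1},M)$ with the space of pairs $x,x'\in U\otimes_AM$ such that $s_ax+s_{a'}x'=0$. Applying $c$ to this equation gives $x'=-x$, whence $s_ax=s_{a'}x$. Applying the maps $B'\to B$, we see that $y=s_bx\in U_B\otimes_AM$ does not depend on $b\in B$. So $y$ is fixed by $G$, and $x=cy=0$ by $(*)$. This establishes~\eqref{eq:goal}.
\end{proof}

The main theorem now follows by combining the three vanishing results.

\begin{theorem}\label{t:main}
Let $\Bbbk$ be a field of characteristic $p\geq 0$ and let $n\geq 1$. Then
\begin{align*}
\rfin\Bbbk\T_n=\rFin\Bbbk\T_n&=n-1,\\
\lfin\Bbbk\T_n=\lFin\Bbbk\T_n&=\begin{cases}n-2, & \text{if } 0<p\leq n\\ n-1, & \text{else.}\end{cases}
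\end{align*}
If $p=0$ or $p>n$, then $\gldim\Bbbk\T_n=n-1$.
\end{theorem}
\begin{proof}
Suppose that $\pd N<\infty$, and let $t\geq n$. If $\Tor_i^A(\Sigma_r,M)\neq 0$, then $i\leq n-1$ by~\eqref{eq:ranges}, and so $\Theta_{r,t-i}(N)=0$ by Proposition~\ref{p:right}. Proposition~\ref{p:criterion} gives $\Tor_t^A(N,M)=0$ for all $M$. Thus $\pd N\leq n-1$. Equality holds for the finite dimensional module $\Sigma_n$ by Proposition~\ref{p:lower}.

Next let $0<p\leq n$. Suppose that $\pd M<\infty$, and let $t\geq n-1$. If $i\geq 1$ and $\Tor_i^A(\Sigma_r,M)\neq 0$, then $i\leq p-2$ by Proposition~\ref{p:left}. Hence
\[t-i>n-p\geq\max\{0,r-p\},\]
and $\Theta_{r,t-i}(N)=0$ by Proposition~\ref{p:depth}. Proposition~\ref{p:criterion} gives $\Tor_t^A(N,M)=0$ for all $N$. Thus $\pd M\leq n-2$. Equality holds for $C_n$ by Proposition~\ref{p:lower}.

If $p=0$ or $p>n$, then each $\Bbbk\Sy_r$ is semisimple. By~\eqref{eq:ranges} and the K\"unneth formula, the complexes~\eqref{eq:quotients} have no homology above degree $2n$, for any $N$ and $M$. So the global dimension is finite, and it then equals all four finitistic dimensions. Its value is $n-1$ by the first paragraph.
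\end{proof}

Recall that a finite dimensional algebra is \emph{Gorenstein} if its regular module has finite injective dimension on both sides.

\begin{corollary}
The algebra $\Bbbk\T_n$ is Gorenstein if and only if $p=0$ or $p>n$.
\end{corollary}
\begin{proof}
Algebras of finite global dimension are Gorenstein. Conversely, suppose that $A$ is Gorenstein. If $M$ is finitely generated of finite projective dimension $d$, then $\Ext_A^d(M,A)\neq 0$. Hence $\lfin A$ is at most the injective dimension of ${}_AA$. The latter is the projective dimension of the dual right module, and so is at most $\rfin A$. By symmetry $\lfin A=\rfin A$, and Theorem~\ref{t:main} excludes $0<p\leq n$.
\end{proof}

\section{The finitistic dimensions of $R\T_n$}\label{s:rings}

Let $R$ be a non-zero ring and put $\Gamma=\ZZ\T_n$, so that $R\T_n=\Gamma\otimes R$. In this section the modules of Section~\ref{ss:schutz} are formed over $\ZZ$.

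\subsection{Change of rings}
A projective left $R\T_n$-module is a summand of $\Gamma\otimes V$ with $V$ a free $R$-module. As a $\Gamma$-module, $\Gamma\otimes V$ has projective dimension at most $1$, and $\Tor_i^\Gamma(N,\Gamma\otimes V)\cong\Tor_i^\ZZ(N,V)$. So if $F\to M$ is a projective resolution over $R\T_n$ and $N$ is a right $\Gamma$-module that is free over $\ZZ$, then $N\otimes_\Gamma F$ is a complex of projective $R$-modules with homology $\Tor^\Gamma(N,M)$.

\begin{proposition}\label{p:torsion}
Let $M$ be a left $R\T_n$-module of finite projective dimension and let $N$ be a right $\Gamma$-module that is free over $\ZZ$.
\begin{enumerate}[(i)]
\item $\Tor_i^\Gamma(N,M)=0$ for all $i\geq n$.
\item Multiplication by $n!$ is injective on $\Tor_{n-1}^\Gamma(N,M)$.
\end{enumerate}
Statement (i) also holds with left and right interchanged.
\end{proposition}
\begin{proof}
By the above remarks, $\pd_\Gamma M<\infty$. Let $M'$ be a first syzygy of $M$ over $\Gamma$. Let $q$ be a prime and put $d_q=\lFin\mathbb F_q\T_n$. Since $M'$ is free over $\ZZ$, a finite projective resolution of $M'$ reduces modulo $q$ to one of $M'/qM'$ over $\mathbb F_q\T_n$. So, for $i>d_q$,
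\[\Tor_{i+1}^\Gamma(N/qN,M)\cong\Tor_i^\Gamma(N/qN,M')\cong\Tor_i^{\mathbb F_q\T_n}(N/qN,M'/qM')=0.\]
The exact sequence $0\to N\xrightarrow{q}N\to N/qN\to 0$ now shows that $\Tor_i^\Gamma(N,M)$ has no $q$-torsion for $i>d_q$.

Theorem~\ref{t:main} gives $d_q=n-2$ for $q\leq n$, which proves (ii). It also gives $d_q\leq n-1$ for all $q$, so $\Tor_i^\Gamma(N,M)$ is torsion-free for $i\geq n$. This group vanishes after tensoring with $\mathbb Q$ because $\gldim\mathbb Q\T_n=n-1$. This proves (i). The same argument proves (i) on the other side.
\end{proof}

We need one more lower bound. It uses Steinberg's resolution of the trivial module by exterior powers~\cite{Steinberg}.

\begin{proposition}\label{p:trivial}
Let $V\neq 0$ be a left $R$-module on which $n!$ acts bijectively, and let $\T_n$ act trivially on $V$. Then $\pd_{R\T_n}V=\pd_RV+n-1$.
\end{proposition}
\begin{proof}
The augmented chain complex of the simplex on $[n]$ is an exact sequence of $\Gamma$-modules
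\[0\longrightarrow\Lambda^n(\ZZ^n)\longrightarrow\cdots\longrightarrow\Lambda^1(\ZZ^n)\longrightarrow\ZZ\longrightarrow 0.\]
It splits over $\ZZ$, so it remains exact after tensoring with $V$. Since $r!$ acts bijectively on $V$, antisymmetrization makes $\Lambda^r(\ZZ^n)\otimes V$ a summand of $P_r\otimes V$, whose projective dimension is at most $\pd_RV$. Therefore $\pd_{R\T_n}V\leq\pd_RV+n-1$.

On the other hand, $Q_r\otimes_\Gamma V\cong V$ via $f\otimes v\mapsto v$. Hence $E_1\otimes_\Gamma V\cong V$, while $E_r\otimes_\Gamma V=0$ for $r\geq 2$. By~\eqref{eq:res.right},
\begin{equation}\label{eq:tor.trivial}
\Tor_i^\Gamma(\Sigma_n,V)\cong\begin{cases}V, & \text{if } i=n-1\\ 0, & \text{else.}\end{cases}
\end{equation}
(This does not use the hypothesis on $n!$.) If $F\to V$ is a projective resolution over $R\T_n$ of length $d$, it follows that $\Ext_R^j(V,-)\cong H^{j+n-1}\Hom_R(\Sigma_n\otimes_\Gamma F,-)$ vanishes for $j+n-1>d$. Thus $d\geq\pd_RV+n-1$.
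\end{proof}

\subsection{The dimension formulas}
Recall that
\[f_n(R)=\sup\{\pd_RV\mid V\neq 0,\ \pd_RV<\infty,\ n!\text{ acts bijectively on }V\},\]
where $V$ ranges over left $R$-modules and $\sup\emptyset=-\infty$.

\begin{theorem}\label{t:rings}
For every non-zero ring $R$ and every $n\geq 1$,
\begin{align*}
\rFin R\T_n&=\rFin R+n-1,\\
\lFin R\T_n&=\max\{\lFin R+n-2,\ f_n(R)+n-1\}.
\end{align*}
\end{theorem}
\begin{proof}
The case $n=1$ is trivial, so let $n\geq 2$. The lower bounds come from Propositions~\ref{p:lower} and~\ref{p:trivial}. For the upper bound on the left, we may assume that $f=\lFin R$ is finite.

We begin with a general remark. Let $Z$ be a bounded complex of projective $R$-modules with $H_i(Z)=0$ for $i\geq n$. Then $Z$ is quasi-isomorphic to its truncation
\[\overline Z\colon\quad Z_{n-1}/\partial Z_n\longrightarrow Z_{n-2}\longrightarrow\cdots\longrightarrow Z_0.\]
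All terms of $\overline Z$ have finite projective dimension, hence projective dimension at most $f$. Writing $\Ext$ for hyper-$\Ext$, we obtain for every $R$-module $V$ that
\begin{equation}\label{eq:hyperext}
\Ext_R^j(Z,V)=0\qquad\text{for } j>f+n-1.
\end{equation}

Let $M\neq 0$ be a left $R\T_n$-module of finite projective dimension $d$, with a finite projective resolution $F$. The functor $\Ext^d_{R\T_n}(M,-)$ is non-zero and right exact, so it is non-zero on some free module $\Gamma\otimes V$. Let $\Gamma^*$ be the right $\Gamma$-module $\Hom_\ZZ(\Gamma,\ZZ)$ and put $Z=\Gamma^*\otimes_\Gamma F$. As $\Hom_\ZZ(\Gamma^*,V)\cong\Gamma\otimes V$, adjunction gives
\[H:=\Ext_R^d(Z,V)\cong\Ext^d_{R\T_n}(M,\Gamma\otimes V)\neq 0.\]
By Proposition~\ref{p:torsion}(i), we have $H_i(Z)=0$ for $i\geq n$. Hence $d\leq f+n-1$ by~\eqref{eq:hyperext}. The argument so far is left-right symmetric, so it also proves the formula for $\rFin R\T_n$.

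It remains to show that if $d=f+n-1$, then $d\leq f_n(R)+n-1$. Put $\nu=n!$, and let $K$ be the mapping cone of multiplication by $\nu$ on $Z$. By both parts of Proposition~\ref{p:torsion}, we have $H_i(K)=0$ for $i\geq n$. So~\eqref{eq:hyperext} applies to $K$ and gives $\Ext_R^{d+1}(K,V)=0$. Thus multiplication by $\nu$ is surjective on $H$. Since $H\neq 0$, the inverse limit of $\cdots\xrightarrow{\nu}H\xrightarrow{\nu}H$ is non-zero.

The localization $Z[1/\nu]$ is the direct limit of $Z\xrightarrow{\nu}Z\xrightarrow{\nu}\cdots$, so there is an exact sequence
\[0\longrightarrow\bigoplus_{\mathbb N}Z\longrightarrow\bigoplus_{\mathbb N}Z\longrightarrow Z[1/\nu]\longrightarrow 0.\]
Its long exact sequence maps $\Ext_R^d(Z[1/\nu],V)$ onto the above inverse limit. Therefore
\[\Ext_R^d(\overline Z[1/\nu],V)\cong\Ext_R^d(Z[1/\nu],V)\neq 0.\]
The same exact sequence, written for a single module, shows that inverting $\nu$ preserves finiteness of projective dimension over $R$. Hence every non-zero term of $\overline Z[1/\nu]$ has projective dimension at most $f_n(R)$. As this complex lies in degrees $0,\ldots,n-1$, we conclude that $d\leq f_n(R)+n-1$.
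\end{proof}

Both terms of the maximum are needed. If some prime $p\leq n$ is nilpotent in $R$, then $f_n(R)=-\infty$ and $\lFin R\T_n=\lFin R+n-2$. For $R=\ZZ$, take $V=\ZZ/q\ZZ$ with $q>n$ prime in Propositions~\ref{p:lower}(i) and~\ref{p:trivial}. Together with the theorem, this shows that all four finitistic dimensions of $\ZZ\T_n$ equal $n$.

\begin{corollary}
Let $\gldim$ denote either the left or the right global dimension. For every non-zero ring $R$,
\[\gldim R\T_n=\begin{cases}\gldim R+n-1, & \text{if $n!$ is a unit of $R$}\\ \infty, & \text{else.}\end{cases}\]
\end{corollary}
\begin{proof}
We may assume that $n\geq 2$. Suppose that $\gldim R\T_n<\infty$. Then $\gldim R<\infty$, since every $R$-module is an $R\T_n$-module with trivial action and projective $R\T_n$-modules are projective over $R$. Also, the trivial left module $R$ has a finite flat resolution $F$. The complex $\Sigma_n\otimes_\Gamma F$ is a bounded complex of flat $R\Sy_n$-modules. By~\eqref{eq:tor.trivial} and Lemma~\ref{l:sign}, its only non-zero homology is $R\otimes\sgn$. Tate cohomology vanishes on flat modules, as these are direct limits of free modules. After twisting by the sign, we get $R/n!R=\widehat H^0(\Sy_n,R)=0$. So $n!$ is a unit.

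Conversely, suppose that $n!$ is a unit and $\gldim R<\infty$. Over $\ZZ[1/n!]$, the bimodule~\eqref{eq:layers} is a direct summand of $\Delta_r\otimes\Sigma_r$. The latter has a finite projective bimodule resolution by Lemma~\ref{l:delta} and~\eqref{eq:res.right}. Hence $\Gamma[1/n!]$ has a finite projective resolution as a bimodule over itself. Tensoring it with a left $R\T_n$-module $M$ gives a finite resolution of $M$ by summands of direct sums of copies of $\Gamma\otimes M$, where $\T_n$ acts only on the first factor. These have projective dimension at most $\gldim R$. Right modules are treated in the same way. Thus $\gldim R\T_n$ is finite and equals the big finitistic dimension on the same side. Since $f_n(R)=\lFin R$ here, Theorem~\ref{t:rings} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLU} I.~\'Agoston, D.~Happel, E.~Luk\'acs and L.~Unger, Finitistic dimension of standardly stratified algebras, \emph{Comm. Algebra} 28 (2000), 2745--2752.

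\bibitem{Bass} H.~Bass, Finitistic dimension and a homological generalization of semi-primary rings, \emph{Trans. Amer. Math. Soc.} 95 (1960), 466--488.

\bibitem{Brown} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{HZ} E.~Hewitt and H.~S. Zuckerman, The irreducible representations of a semigroup related to the symmetric group, \emph{Illinois J. Math.} 1 (1957), 188--213.

\bibitem{Li} L.~Li, Representations of categories of finite relational structures and associated endomorphism monoids, arXiv:2603.17371.

\bibitem{MS} S.~Margolis and B.~Steinberg, The quiver of an algebra associated to the Mantaci-Reutenauer descent algebra and the homology of regular semigroups, \emph{Algebr. Represent. Theory} 14 (2011), 131--159.

\bibitem{MaSt} A.~Martinian and B.~Steinberg, Realizing wedges of Moore spaces as classifying spaces of finite semigroups, arXiv:2511.12657.

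\bibitem{Nico} W.~R. Nico, An improved upper bound for global dimension of semigroup algebras, \emph{Proc. Amer. Math. Soc.} 35 (1972), 34--36.

\bibitem{Powell} G.~Powell, Functors on the category of finite sets revisited, arXiv:2407.11623.

\bibitem{Putcha1} M.~S. Putcha, Complex representations of finite monoids, \emph{Proc. London Math. Soc.} (3) 73 (1996), 623--641.

\bibitem{Putcha2} M.~S. Putcha, Complex representations of finite monoids II. Highest weight categories and quivers, \emph{J. Algebra} 205 (1998), 53--76.

\bibitem{Ringel} C.~M. Ringel, The representation type of the full transformation semigroup $T_4$, \emph{Semigroup Forum} 61 (2000), 429--434.

\bibitem{Stein} I.~Stein, The global dimension of the algebra of the monoid of all partial functions on an $n$-set as the algebra of the EI-category of epimorphisms between subsets, arXiv:1801.00357.

\bibitem{Steinberg} B.~Steinberg, The global dimension of the full transformation monoid (with an appendix by V.~Mazorchuk and B.~Steinberg), \emph{Algebr. Represent. Theory} 19 (2016), 731--747.

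\bibitem{Weibel} C.~A. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\bibitem{WG} J.~D. Wiltshire-Gordon, Uniformly presented vector spaces, arXiv:1406.0786.

\end{thebibliography}

\end{document}
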